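\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\U}{\mathrm{U}_{\mathrm{SR}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\out}{out}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Toric line bundles via Radon partitions]{Cohomology of toric line bundles via Radon partitions, with sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jow expressed the cohomology of a line bundle on a simplicial projective toric variety as a sum over sets of rays. For an arbitrary projective toric variety with $n$ rays and class group of rank $r$, we prove a new vanishing criterion for the terms of this sum, and we compute the surviving terms on polytopes of dimension at most $r-2$. At most $2\sum_{k\le r-2}\binom{n-1}{k}$ nonempty proper sets of rays contribute. This bound is attained for every $n$ in every even dimension, and it is false without projectivity. We also show that a smooth complete toric variety has at most $2^r-1$ primitive collections, and that it can have at least $2^{r-1}$. This determines the constant in a conjecture of Batyrev to within a factor of two.
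\end{abstract}

\maketitle

\section{Introduction}

The algorithm of Blumenhagen, Jurke, Rahn and Roschy \cite{BJRR}, proved by Jow \cite{Jow} and by Roschy and Rahn \cite{RR}, writes the cohomology of a toric line bundle as a sum over sets of rays. Each term is a lattice point count times a homological multiplicity. The cost of the algorithm is governed by the number of terms and by the size of the complexes which compute the multiplicities. In this article we determine how many terms can be needed, and we replace the complexes by polytopes of small dimension.

Let $X$ be a complete toric variety of dimension $d$ over a field $\KK$, with fan $\Delta$. We do not assume that $\Delta$ is simplicial. Write $\Delta(1)$ for the set of rays, $\hat I$ for the complement of $I\subset\Delta(1)$, and
\[ n=|\Delta(1)|,\qquad r=n-d=\operatorname{rank}\Cl(X). \]
The space $H^i_\ast(\OO_X)=\bigoplus_{[D]\in\Cl(X)}H^i(X,\OO_X(D))$ is graded by $\ZZ^{\Delta(1)}$. Its piece of degree $p$ is the torus-invariant part of $H^i(X,\OO_X(\sum p_\rho D_\rho))$. This piece depends only on $I=\Neg(p)=\{\rho\mid p_\rho<0\}$ (see \cite{EMS} or Proposition~\ref{p:cech}), and is denoted by $H^i_\ast(\OO_X)_I$. The sets $\varnothing$ and $\Delta(1)$ occur only in $H^0$ and $H^d$ respectively. We say that a nonempty proper subset $I$ \emph{contributes} if $H^i_\ast(\OO_X)_I\ne0$ for some $i$, and we let $t(X)$ be the number of such subsets.

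Let $\SR$ be the set of \emph{primitive collections}, that is, of minimal sets of rays not contained in a cone of $\Delta$. Let $\U$ be the set of their unions. For $X$ simplicial and projective, \cite[Theorem~1.1]{Jow} says that $I$ can contribute only if both $I$ and $\hat I$ lie in $\U$. It then computes $H^i_\ast(\OO_X)_I$ from a simplicial complex $\Lambda_I$ whose vertices are the primitive collections inside $I$.

To state our main theorem, suppose that $X$ is projective. Then $\Delta$ is the fan over the faces of a polytope $\Pi$ which has the origin in its interior. Fix any such $\Pi$, and let $u_\rho$ be its vertex on the ray $\rho$. For $0\le\eps<1$ and a nonempty proper subset $I\subset\Delta(1)$, define
\[
Q_I=\Big\{s\in\RR_{\ge0}^{\Delta(1)}\Bigm| \sum_{\rho\in I}s_\rho=\sum_{\rho\in\hat I}s_\rho=1,\ \ \sum_{\rho\in I}s_\rho u_\rho=(1-\eps)\sum_{\rho\in\hat I}s_\rho u_\rho\Big\},
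\]
and let $B_I\subset Q_I$ be the union of the faces $\{s_\rho=0\}$ with $\rho\in I$. For $\eps=0$, the polytope $Q_I$ is nonempty exactly when $(I,\hat I)$ is a Radon partition of the vertices of $\Pi$.

\begin{theorem}\label{t:main}
Let $X$ be any projective toric variety, and let $I$ be a nonempty proper subset of $\Delta(1)$. Let $\eps>0$ be sufficiently small. If $X$ is simplicial, one may also take $\eps=0$ in \textup{(a)} and \textup{(b)}.
\begin{enumerate}[\upshape (a)]
\item $H^i_\ast(\OO_X)_I=0$ for all $i$, unless $I\in\U$ and
\begin{equation}\label{e:test}
\operatorname{relint}\conv\{u_\rho\mid\rho\in I\}\ \cap\ (1-\eps)\conv\{u_\rho\mid\rho\in\hat I\}\ \ne\ \varnothing .
\end{equation}
\item If $Q_I\neq\varnothing$, in particular if \eqref{e:test} holds, then $\dim Q_I\le r-2$ and
\[ H^i_\ast(\OO_X)_I\cong\widetilde H_{|I|-i-2}(B_I)\qquad\text{for all } i. \]
\item The number of sets $I$ satisfying \eqref{e:test} for all small $\eps>0$, and hence also $t(X)$, is at most
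\[ 2\sum_{k=0}^{r-2}\binom{n-1}{k}. \]
\item For every even $d\ge2$ and every $n>d$ there is a simplicial projective $X$ for which $t(X)$ equals this bound. For this $X$, a set $I$ contributes if and only if it satisfies \eqref{e:test}.
\end{enumerate}
\end{theorem}

Condition \eqref{e:test} does not follow from the conditions in \cite{Jow}. On a surface, for instance, a set $I$ of $k$ consecutive rays with $4\le k\le n-4$ has $I,\hat I\in\U$ but violates \eqref{e:test}. The algorithm now takes the following form.

\begin{corollary}\label{c:algorithm}
For every Weil divisor $D$ on a projective toric variety $X$ and every $0<i<d$,
\[
h^i(X,\OO_X(D))=\sum_I \#\Big\{p\Bigm|\Neg(p)=I,\ \sum_\rho p_\rho D_\rho\sim D\Big\}\cdot\dim\widetilde H_{|I|-i-2}(B_I),
\]
where $p\in\ZZ^{\Delta(1)}$ and $I$ runs over the proper subsets in $\U$ satisfying \eqref{e:test}.
\end{corollary}

When $r=4$, for example, every multiplicity is read off from a union of edges and vertices of a polygon, however large $d$ and $|\SR|$ may be.

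The bound on $t(X)$ does not refer to $\Pi$, so one may hope that it holds for all complete toric varieties. It does not.

\begin{proposition}\label{p:nonproj}
There is a complete simplicial toric fourfold with $8$ rays and $t(X)\ge62$. The bound in Theorem~\ref{t:main}\textup{(c)} for $d=4$ and $n=8$ is $58$.
\end{proposition}

In the smooth case projectivity is not needed, and the dimension drops out of the estimates.

\begin{theorem}\label{t:smooth}
Let $X$ be a smooth complete toric variety of Picard number $r$.
\begin{enumerate}[\upshape (a)]
\item $|\SR|\le 2^r-1$.
\item $\displaystyle\sum_{I\subset\Delta(1)}\sum_i\dim H^i_\ast(\OO_X)_I\le 2\sum_{k\le r/2}\binom{2^r-1}{k}\le 2^{1+r^2/2}$.
\item For every $r\ge2$ there is a smooth projective $X$ with $|\SR|\ge2^{r-1}$. For every even $r=2m\ge 2$ there is one with $t(X)\ge m!\,(m+1)!$.
\end{enumerate}
\end{theorem}

Batyrev \cite{Bat} conjectured that for smooth complete fans $|\SR|$ is at most some constant $N(r)$. Choi and Park \cite{CP} proved this by reducing to finitely many simplicial spheres for each $r$. The value of $N(r)$ was taken up by Choi, Jang and Vall\'ee \cite{CJV} in their classification for $r=4$. Theorem~\ref{t:smooth} shows that the best constant satisfies $2^{r-1}\le N(r)<2^r$.

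The closest predecessor of Theorem~\ref{t:main}(a) is due to Altmann, Buczy\'nski, Kastner and Winz \cite[Proposition~V.11]{ABKW}, who call the contributing sets \emph{tempting}. They show that on a complete toric variety no hyperplane \emph{through the origin} separates a contributing set from its complement. This yields the bound in (c) with $r-1$ in place of $r-2$. Condition \eqref{e:test} also takes affine hyperplanes into account. That the condition $I\in\U$ extends to non-simplicial fans follows from \cite{Mus}. For simplicial polytopes, Migliore and Nagel \cite{MN} gave sharp bounds for the graded Betti numbers. These count contributing sets with multiplicity and do not give (c): for $d=4$ and $n=8$ they allow $62$ sets. Our proof of (b) rests on the description of the Alexander dual of a polytope as a nerve of half-spaces in the Gale dual space, for which see Ayzenberg \cite{Ayz}. It is close in spirit to the resolutions built from arrangements by Novik, Postnikov and Sturmfels \cite{NPS}. The parity argument for Theorem~\ref{t:smooth}(a) is modeled on Minkowski's bound for the number of facets of a Voronoi cell.

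We do not determine the exact maximum of $t(X)$ for odd $d$, where the bound in (c) is sharp to within a factor of two, or for non-projective $X$. For smooth $X$ a gap remains between the bounds on $t(X)$ in Theorem~\ref{t:smooth}(b) and (c).

Section~\ref{s:prelim} lists the standard facts we use. Section~\ref{s:toric} expresses toric cohomology through a simplicial complex, and describes the faces of that complex by linear relations. Theorems~\ref{t:main} and~\ref{t:smooth} are proved in Sections~\ref{s:proof} and~\ref{s:smooth}, and Proposition~\ref{p:nonproj} in Section~\ref{s:nonproj}.

\section{Topological and combinatorial preliminaries}\label{s:prelim}

Homology has coefficients in $\KK$, and the empty space has $\widetilde H_{-1}=\KK$. For a simplicial complex $\Gamma$ on a finite set $V$ we write $\|\Gamma\|$ for the underlying space, $\Gamma_{\le I}$ for the subcomplex of faces contained in $I\subset V$, and $\Gamma^*=\{F\subset V\mid V\setminus F\notin\Gamma\}$ for the Alexander dual.

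\begin{theorem}[Simplicial Alexander duality \cite{BT}]\label{t:SAD}
For every $j$ we have $\widetilde H^j(\Gamma)\cong\widetilde H_{|V|-3-j}(\Gamma^*)$.
\end{theorem}

\begin{theorem}[Nerve theorem {\cite[\S10]{Bjo}}]\label{t:nerve}
The union of a finite family of convex polytopes is homotopy equivalent to its nerve, the complex of subfamilies with nonempty intersection.
\end{theorem}

\begin{theorem}[Schl\"afli; see \cite{Cov}]\label{t:sch}
The complement of $n$ linear hyperplanes in $\RR^q$ has at most $2\sum_{k=0}^{q-1}\binom{n-1}{k}$ connected components. Equality holds if $n\ge q$ and any $q$ of the defining linear forms are independent.
\end{theorem}

\section{Toric cohomology and linear relations}\label{s:toric}

Let $\PP$ be the simplicial complex on $\Delta(1)$ whose faces are the sets of rays contained in a cone of $\Delta$. Its minimal nonfaces are the primitive collections. The next statement is well known (compare \cite{EMS}, \cite{Mus}). We recall the proof to make clear that $\Delta$ need not be simplicial.

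\begin{proposition}\label{p:cech}
If $\Neg(p)=I$, then $H^i_\ast(\OO_X)_p\cong\widetilde H^{i-1}(\PP_{\le I})$ for all $i$.
\end{proposition}

\begin{proof}
On the affine chart of a cone $\sigma$, the space of invariant sections of $\OO_X(\sum p_\rho D_\rho)$ is $\KK$ if $\sigma$ has no ray in $I$, and is zero otherwise. Cover $X$ by the charts of the maximal cones. The invariant part of the \v Cech complex is then the relative cochain complex of a pair $(\Sigma,\mathcal N)$. Here $\Sigma$ is the full simplex on the set of maximal cones, and $\mathcal N$ consists of the families of maximal cones with a common ray in $I$. Its $i$-th cohomology is $\widetilde H^{i-1}(\mathcal N)$. Since $\mathcal N$ is the nerve of the cover of $\PP_{\le I}$ by the simplices $I\cap\sigma(1)$, Theorem~\ref{t:nerve} finishes the proof.
\end{proof}

Now let $X$ be projective. Then $K\in\PP$ if and only if the points $u_\rho$, $\rho\in K$, lie in a proper face of $\Pi$. Put
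\[ R=\Big\{c\in\RR^{\Delta(1)}\Bigm|\sum_\rho c_\rho u_\rho=0\Big\},\qquad \deg c=\sum_\rho c_\rho. \]
The space $R$ has dimension $r$. It contains a vector $c^\circ$ with all coordinates positive, because the origin is interior to $\Pi$.

\begin{lemma}\label{l:gale}
Let $K\subset\Delta(1)$.
\begin{enumerate}[\upshape (i)]
\item If $K\in\PP$, then every $c\in R$ with $c\le0$ on $\hat K$ has $\deg c\le0$. If $X$ is simplicial, equality holds only for $c=0$.
\item If $K\notin\PP$, then there is $c\in R$ with $c<0$ on $\hat K$ and $\deg c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a linear form $f$ with $f(u_\rho)\le1$ for all $\rho$, and with equality for $\rho\in K$. Then $\deg c=\sum_{\rho\in\hat K}c_\rho(1-f(u_\rho))\le0$. If $X$ is simplicial we can arrange $f(u_\rho)<1$ on $\hat K$. Then $\deg c=0$ forces $c$ to be supported on $K$, where the $u_\rho$ are linearly independent.

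(ii) The barycenter of $\{u_\rho\mid\rho\in K\}$ lies in no proper face of $\Pi$. So it is also a convex combination of all the vertices with positive coefficients. Subtract the second expression from the first.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
If $I\notin\U$, then some $\rho\in I$ lies in no primitive collection contained in $I$. In that case $\PP_{\le I}$ is a cone with apex $\rho$, and $I$ does not contribute by Proposition~\ref{p:cech}.

For the remaining assertions let $I$ be any nonempty proper subset. Define $\phi\colon R\to\RR^2$ by $\phi(c)=(\sum_{\rho\in I}c_\rho,\sum_{\rho\in\hat I}c_\rho)$, and for $K\subset I$ put
\[ C(K)=\{c\in R\mid \phi(c)=(1,\eps-1),\ c\le0\text{ on }\hat K\}. \]
We claim that
\begin{equation}\label{e:claim}
C(K)\ne\varnothing\iff K\notin\PP .
\end{equation}
A point of $C(K)$ is nonzero and has degree $\eps$, so Lemma~\ref{l:gale}(i) gives the forward implication. Conversely, let $K\notin\PP$ and take $c$ as in Lemma~\ref{l:gale}(ii). Since $\varnothing\ne\hat I\subset\hat K$, we can rescale it so that $\phi(c)=(1,-1)$. Both coordinates of $\phi(c^\circ)$ are positive, so $\phi$ is surjective and hence open. The image of the open set $\{c<0\text{ on }\hat K\}$ therefore contains $(1,\eps-1)$ for all small $\eps\ge0$. There are finitely many pairs $(K,I)$, so \eqref{e:claim} holds for all of them once $\eps$ is small.

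Write $C=C(I)$. The substitution $c=s$ on $I$ and $c=(\eps-1)s$ on $\hat I$ identifies $Q_I$ with $\{c\in C\mid c\ge0\text{ on }I\}$. Condition \eqref{e:test} says precisely that $B_I\ne Q_I$. We distinguish two cases.

\begin{description}
\item[Case 1] $I\in\PP$. Then $\PP_{\le I}$ is a simplex, so $I$ does not contribute, and $Q_I=\varnothing$ by \eqref{e:claim}.
\item[Case 2] $I\notin\PP$. Then $C\neq\varnothing$ and $\phi$ is surjective, so $\dim Q_I\le r-2$. Intersect all the sets $C(K)$ with one large cube which contains $Q_I$ and meets each nonempty $C(K)$. They become polytopes, and \eqref{e:claim} is preserved. Put
\[ Y=\bigcup_{\rho\in I}C(I\setminus\{\rho\}). \]
The members of this union indexed by $F\subset I$ intersect in $C(I\setminus F)$. By \eqref{e:claim}, their nerve is the Alexander dual of $\PP_{\le I}$ on the vertex set $I$. Proposition~\ref{p:cech} and Theorems~\ref{t:SAD} and~\ref{t:nerve} now give
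\[ H^i_\ast(\OO_X)_I\cong\widetilde H_{|I|-i-2}(Y). \]
We have $Y\cup Q_I=C$ and $Y\cap Q_I=B_I$. If $B_I=Q_I$, then $Y=C$ is contractible and $I$ does not contribute. This proves (a). If $Q_I\ne\varnothing$, then $C$ and $Q_I$ are both contractible, and excision gives
\[ \widetilde H_j(Y)\cong H_{j+1}(C,Y)\cong H_{j+1}(Q_I,B_I)\cong\widetilde H_j(B_I). \]
This proves (b).\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Let $\mathcal A$ be the family of sets to be counted; we may assume it is nonempty. For any $I$ consider the open cone
\[ T_I=\{c\in R\mid c>0\text{ on }I,\ c<0\text{ on }\hat I\}. \]
Let $I\in\mathcal A$. A point of $Q_I\setminus B_I$ has positive degree, is positive on $I$, and is nonpositive on $\hat I$. We have $I\notin\PP$ by \eqref{e:claim}, so we may add to this point a small multiple of the vector from Lemma~\ref{l:gale}(ii) for $K=I$. Thus $\deg$ takes a positive value on $T_I$. The points of $Q_I$ have all coordinates in $[-1,1]$. Letting $\eps\to0$ along a subsequence, we obtain a point $x_I$ in the closure of $T_I$ with $\phi(x_I)=(1,-1)$. In particular $x_I\ne0$ and $\deg x_I=0$.

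Let $\mathcal A_0$ consist of those $I\in\mathcal A$ for which $\deg$ also takes a negative value on $T_I$, and let $\mathcal A_1=\mathcal A\setminus\mathcal A_0$. If $I\in\mathcal A_1$, then $\deg\le0$ on $T_{\hat I}=-T_I$, so $\hat I\notin\mathcal A$. Choose a linear form $\ell$ on $R$ which vanishes at none of the $x_I$. Replacing $\ell$ by $-\ell$ if necessary, we may assume that $\mathcal A_2=\{I\in\mathcal A_1\mid\ell(x_I)<0\}$ contains at least half of $\mathcal A_1$.

For small $\delta>0$ the form $\deg+\delta\ell$ takes both signs on $T_I$ whenever $I\in\mathcal A_0$, $I\in\mathcal A_2$ or $\hat I\in\mathcal A_2$. These three families are disjoint. So the kernel of this form meets at least $|\mathcal A_0|+2|\mathcal A_2|\ge|\mathcal A|$ of the cones $T_I$. The kernel has dimension $r-1$, and the cones $T_I$ meet it in distinct components of the complement of the $n$ coordinate hyperplanes. Theorem~\ref{t:sch} gives the bound.
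\end{proof}

\begin{proof}[Proof of \textup{(d)}]
Let $d=2m$. Take for $\Pi$ the cyclic polytope with vertices $(j,j^2,\dots,j^d)$, $1\le j\le n$, translated so that the barycenter of the vertices is the origin. Any $d+1$ vertices are affinely independent, and any $m$ vertices span a face \cite[Lecture~0]{Zie}. The case $r=1$ is trivial, so let $r\ge2$, and take $\eps=0$.

The space $\ker(\deg)\subset R$ of affine dependences has dimension $r-1$. Any $r-1$ coordinates are independent on it, since a nonzero affine dependence involves at least $d+2$ vertices. By Theorem~\ref{t:sch}, the number of cones $T_I$ which it meets equals the bound in (c), and each of these $I$ has $Q_I\ne\varnothing$. It therefore suffices to show that $I$ contributes whenever $Q_I\ne\varnothing$.

The polytope $Q_I$ is cut out of an orthant by $d+2$ equations, so a vertex of it has at most $d+2$ nonzero coordinates. Write its support as $J\cup J'$ with $J\subset I$ and $J'\subset\hat I$. Neither $J$ nor $J'$ lies in $\PP$, by Lemma~\ref{l:gale}(i). Hence $|J|=|J'|=m+1$. The $m$-simplices $G$ and $G'$ spanned by $J$ and $J'$ have a common relative interior point, and together they affinely span $\RR^d$.

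Let $E$ be the affine span of $G'$, and let $\pi\colon\RR^d\to\RR^m$ be an affine surjection with $\pi^{-1}(0)=E$. Then $\pi$ maps $G$ isomorphically onto a simplex with $0$ in its interior. Every facet of $G'$ is a face of $\Pi$, so $E\cap\Pi=G'$. A face of $\Pi$ with vertices in $I$ is disjoint from $G'$, and thus from $E$. So $\pi$ maps $\|\PP_{\le I}\|\subset\partial\Pi$ into $\RR^m\setminus\{0\}$, and it restricts to a homotopy equivalence on $\partial G\subset\|\PP_{\le I}\|$. It follows that $\widetilde H^{m-1}(\PP_{\le I})\ne0$, so $I$ contributes.
\end{proof}

For odd $d\ge3$, start from the example of dimension $d-1$ with $n-1$ rays, and take the wedge of its moment polytope over a facet (see \cite{CP}). This preserves $r$, and it replaces one ray by two in every primitive collection containing that ray. By \cite[Theorem~1.1(a),(c)]{Jow} it preserves $t(X)$. Hence $t(X)=2\sum_{k\le r-2}\binom{n-2}{k}$, which by Pascal's rule is at least half of the bound in (c).

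\section{Proof of Theorem~\ref{t:smooth}}\label{s:smooth}

Let $X$ be smooth and complete, with primitive ray generators $v_\rho$. Let $L\cong\ZZ^r$ be the lattice of all $c\in\ZZ^{\Delta(1)}$ with $\sum c_\rho v_\rho=0$. Every lattice point can be written in exactly one way as $\sum b_\rho v_\rho$ with $b\ge0$ supported on a face of $\PP$, and this $b$ is integral. We call $b$ the \emph{standard expression} of the point.

\begin{proof}[Proof of \textup{(a)}]
For $J\in\SR$ let $\mathbf 1_J$ be its indicator vector, and let $b_J$ be the standard expression of $\sum_{\rho\in J}v_\rho$. Then $c_J=\mathbf 1_J-b_J\in L$ is the primitive relation of \cite{Bat}. As Batyrev observed, $b_J$ vanishes on $J$. Indeed, if it were positive at some $\rho\in J$, then $\mathbf 1_{J\setminus\{\rho\}}$ and $b_J-\mathbf 1_{\{\rho\}}$ would be standard expressions of the same point. This would give $b_J=\mathbf 1_J$ and $J\in\PP$. Thus all coordinates of $c_J$ are at most $1$, they equal $1$ exactly on $J$, and $\Neg(c_J)\in\PP$. In particular $c_J\notin2L$.

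Suppose that $c_J-c_{J'}=2w$ with $w\in L$. If $w_\rho\ge1$, then the $\rho$ coordinate of $c_{J'}$ is at most $1-2$, so $\rho\in\Neg(c_{J'})$. Likewise $w_\rho\le-1$ implies $\rho\in\Neg(c_J)$. So the positive and negative parts of $w$ are both supported on faces of $\PP$. They are standard expressions of the same point, hence equal, and so $w=0$ and $J=J'$. Therefore $J\mapsto c_J$ embeds $\SR$ in the set of nonzero elements of $L/2L$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Put $\beta_k=\sum_I\dim H^{|I|-k}_\ast(\OO_X)_I$. By Proposition~\ref{p:cech} and Hochster's formula, $\beta_k$ is the $k$-th Betti number of the Stanley--Reisner ring of $\PP$. The Taylor resolution gives $\beta_k\le\binom{|\SR|}{k}$ (see \cite{MS} or \cite{RR}), and $\beta_k=0$ for $k<0$. As in \cite{Jow}, Alexander duality in the sphere $\|\PP\|\cong S^{d-1}$ shows that $H^i_\ast(\OO_X)_I$ and $H^{d-i}_\ast(\OO_X)_{\hat I}$ have the same dimension. Hence $\beta_k=\beta_{r-k}$. Now use (a) and the inequality $\sum_{k\le q}\binom Mk\le(M+1)^q$.
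\end{proof}

\begin{proof}[Proof of \textup{(c)}]
We use toric quiver varieties \cite{Hil}. Take the quiver with vertices $0,\dots,r$ and two arrows $i\to j$ for every $i<j$. For a set $S$ of vertices let $\out(S)$ be the set of arrows leaving $S$. Choose $\theta\in\ZZ^{r+1}$ with sum zero, such that $\theta(S)=\sum_{i\in S}\theta_i$ is nonzero for every nonempty proper $S$, and is positive when $S$ is an initial segment. Consider the polytope of nonnegative flows $a=(a_e)$ with net outflow $\theta_i$ at each vertex $i$. By Gale's theorem \cite{Gal}, there is such a flow vanishing on a set $K$ of arrows if and only if $K$ contains no set $\out(S)$ with $\theta(S)>0$. In particular the polytope is nonempty.

The support of a vertex of this polytope is a forest whose components have weight zero, hence a spanning tree. The remaining arrows give coordinates on the lattice of integral circulations. So the normal fan is smooth. Since flow can be moved from an arrow to its twin, each equation $a_e=0$ holds at some vertex, and these equations define distinct facets. We obtain a smooth projective $X$ of Picard number $r$ whose rays are the arrows. Its primitive collections are the minimal sets among the $\out(S)$ with $\theta(S)>0$.

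First take $\theta=(r,r,-1,\dots,-1,-r-2)$. A proper subset $S'$ has positive weight exactly when either $r\notin S'$ and $S'$ meets $\{0,1\}$, or $\{0,1,r\}\subset S'$. Let $S$ be one of the $2^{r-1}$ sets which omit $r$ and contain exactly one element $p$ of $\{0,1\}$. Suppose that $\theta(S')>0$ and $\out(S')\subset\out(S)$. If $r\in S'$, pick $j\notin S'$; the arrows $0\to j$ and $1\to j$ force $0,1\in S$, which is false. So $r\notin S'$. The arrows into $r$ then give $S'\subset S$, so $p\in S'$, and the arrows out of $p$ give $S'=S$. Hence these sets $\out(S)$ are $2^{r-1}$ distinct primitive collections.

Now let $r=2m$. Give weight $m+1$ to the first $m$ vertices and weight $-m$ to the other $m+1$. List the vertices as $i_0,\dots,i_{2m}$, with negative weights in the even positions. This can be done in $m!\,(m+1)!$ ways. Let $I$ be the set of arrows which point forward in the list. It determines the list, so it suffices to show that $I$ contributes.

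We apply Theorem~\ref{t:main}(b) with $\eps=0$ and $u_e=v_e/a_e$, where $a$ is an interior point of the flow polytope. The elements of $R$ are given by $c_e=a_e(x_i-x_j)$ for $e\colon i\to j$, with $x\in\RR^{r+1}$. Use the coordinates $y_k=x_{i_{k-1}}-x_{i_k}$, $1\le k\le 2m$. The cone $\{c\ge0\text{ on }I,\ c\le0\text{ on }\hat I\}$ becomes $\{y\ge0\}$, and
\[ \deg c=\sum_i\theta_ix_i=\sum_k\theta(\{i_0,\dots,i_{k-1}\})\,y_k . \]
The coefficient of $y_k$ is positive for even $k$ and negative for odd $k$. So $Q_I$, which is a cross-section of $\{y\ge0,\ \deg=0\}$, is combinatorially a product of two $(m-1)$-simplices.

The arrows between $i_{k-1}$ and $i_k$ lie in $I$ exactly when $k$ is even. For any other $e\in I$, the number $c_e/a_e$ is a sum of at least two consecutive $y_k$. Hence $B_I$ is the union of the faces $\{y_k=0\}$ with $k$ even. This is the boundary of one simplex times the other simplex, so $\widetilde H_{m-2}(B_I)\ne0$.
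\end{proof}

The proof of (a) applies to every smooth fan with convex full-dimensional support, and in that class the bound is attained. To see this, add to the quiver the reverses of all its arrows. The flow polyhedron becomes unbounded, and the $2^r-1$ sets $\out(S)$ with $\theta(S)>0$ become pairwise incomparable.

\section{A non-projective example}\label{s:nonproj}

\begin{proof}[Proof of Proposition~\ref{p:nonproj}]
Let $\gamma(z)=(z,z^2,z^3,z^4)$, and consider the cyclic polytope with vertices $\gamma(0),\dots,\gamma(6)$. Its facets which omit the vertex $0$ are
\[ 1234,\ 1245,\ 1256,\ 2345,\ 2356,\ 3456. \]
The cycle $Z=(4,5,1,3,2,6)$ cuts the link of $0$ into the two discs
\[ W_7=\{123,126,156,456\},\qquad W_8=\{134,145,236,346\}. \]
Split the vertex $0$ into two vertices $7$ and $8$ along $Z$. The result is a $3$-sphere $\PP$. Its facets are the six above, the eight facets of the cones $7*W_7$ and $8*W_8$, and the six sets $78jk$ with $jk$ an edge of $Z$. (This is Br\"uckner's sphere \cite{GS}, although we do not need that fact.)

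We first realize $\PP$ by a fan. The vectors
\begin{gather*}
g(1)=(44,39),\quad g(2)=(0,13),\quad g(3)=(1,2),\\
g(4)=(13,0),\quad g(5)=(2,1),\quad g(6)=(-66,-1)
\end{gather*}
have vanishing fourth differences, so they are values of a polynomial map $g\colon\RR\to\RR^2$ of degree at most three with rational coefficients. They positively span $\RR^2$, and $\det(g(j),g(k))>0$ whenever $k$ follows $j$ in $Z$. Define a linear map $\pi\colon\RR^4\to\RR^2$ by $\pi(\gamma(z))=z\,g(z)$. By positive spanning, the cyclic polytope has a rational interior point $o$ with $\pi(o)=0$. Put $v_j=\gamma(j)-o$ for $0\le j\le6$. Choose a rational $w$ such that $v_0,w$ is a basis of $\ker\pi$, and put
\[ v_7=v_0+\delta w,\qquad v_8=v_0-\delta w, \]
where $\delta\ne0$ is a small rational number.

The fourteen facets of $\PP$ which do not contain $78$ span small perturbations of the cones over the facets of the cyclic polytope. So $\PP$ can be oriented in such a way that their determinants are positive. For the six remaining facets,
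\[ \det(v_7,v_8,v_j,v_k)=-2\delta\det(v_0,w,v_j,v_k)=\kappa\,\delta\,jk\det(g(j),g(k)), \]
where $\kappa\ne0$ does not depend on $j,k,\delta$. For one choice of the sign of $\delta$, all six are therefore positively oriented too. Thus any two adjacent cones lie on opposite sides of their common wall. A fixed generic point of the cone $1234$ lies in no other cone when $\delta$ is small. These two properties imply that the cones form a complete simplicial fan \cite[\S4.5]{DRS}.

We now count contributing sets. Any two vertices of $\PP$ span an edge, and the following sixteen triples are not faces:
\begin{gather*}
135,\ 136,\ 146,\ 246,\qquad 147,\ 247,\ 257,\ 347,\ 357,\ 367,\\
128,\ 168,\ 248,\ 258,\ 358,\ 568.
\end{gather*}
They contribute by Proposition~\ref{p:cech}, and so do their sixteen complements, by Alexander duality in $\|\PP\|\cong S^3$. The complete graph on four vertices has first Betti number three, so a set $I$ of size four has $\widetilde H^1(\PP_{\le I})\ne0$ as soon as it contains two of these triples. This holds for the following thirty sets:
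\[
\begin{array}{l}
1246,\ 1346,\ 1356,\ 2478,\ 2578,\ 3578,\\
1247,\ 1347,\ 1357,\ 1367,\ 1467,\ 2347,\\
2357,\ 2457,\ 2467,\ 3457,\ 3467,\ 3567,\\
1248,\ 1258,\ 1268,\ 1358,\ 1368,\ 1468,\\
1568,\ 2358,\ 2458,\ 2468,\ 2568,\ 3568.
\end{array}
\]
Hence $t(X)\ge16+30+16=62$, whereas $2(1+7+21)=58$.
\end{proof}

\end{document}
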